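\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Perturbed Kronecker Sequences and Short Lattice Vectors]
{Pair Correlation of Perturbed Kronecker Sequences, Short Lattice Vectors,
and Oscillatory Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in\R$ and $\beta>0$. We prove that $\alpha n+\beta\log n$ has
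Poissonian pair correlation modulo one if and only if $\alpha$ is irrational
and $\log q_{j+1}=o(q_j)$ along the convergents $p_j/q_j$ which exceed
$\alpha$. This completes a recent theorem of Yesha \cite{Y}, who treated
non-Liouville $\alpha$, and determines the exceptional set in a question of
Aistleitner, El-Baz, and Munsch \cite{AEM}.

We also find the exact Diophantine condition for $\alpha n+\beta n^\theta$
when $-1<\theta<0$, and we show that no condition on $\alpha$ is needed when
$0<\theta<1/5$. All three results come from one criterion, which concerns the
short vectors along a diagonal orbit of a planar lattice.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide when a smooth perturbation of a
Kronecker sequence has the pair correlation of a random sequence. For a real
sequence $(x_n)_{n\ge1}$ and $s>0$, consider the counting function
\[
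\cP_N(s):=\frac1N\,\#\Big\{1\le m\ne n\le N:\ \|x_m-x_n\|\le \frac sN\Big\},
\]
where $\|\cdot\|$ is the distance to the nearest integer.

\begin{definition}
The sequence $(x_n)$ has \emph{Poissonian pair correlation} if
$\cP_N(s)\to2s$ as $N\to\infty$, for every $s>0$.
\end{definition}

Independent uniformly distributed points have this property almost surely.
Rudnick and Sarnak \cite{RS} proved it for $\alpha n^d$, with $d\ge2$ an
integer, for almost all $\alpha$. Results for prescribed parameters are much
scarcer. El-Baz, Marklof, and Vinogradov \cite{EMV} treated $\sqrt n$ with the
squares removed. Lutsko, Sourmelidis, and Technau \cite{LST} treated
$\beta n^\theta$ for $0<\theta<14/41$, and Radziwi\l\l{} and Shubin
\cite{RSh} extended the range to $\theta<43/117$. Lutsko and Technau \cite{LT}
obtained all correlations of $\beta(\log n)^A$ for $A>1$. The preprint
\cite{Quad} treats $\alpha n^2$ for irrational $\alpha$ of irrationality
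exponent less than three.

The Kronecker sequence $\alpha n$ never has Poissonian pair correlation, and
neither does $\beta\log n$. Aistleitner, El-Baz, and Munsch \cite{AEM} asked
whether $\alpha(n+\log n)$ has it for almost all $\alpha$. This was confirmed
by Tan, Zhang, and Zhou; see \cite[\S1.1]{Y}. Yesha \cite{Y} then proved that
$\alpha n+\beta\log n$ has Poissonian pair correlation for every $\beta\ne0$
and every irrational $\alpha$ which is not a Liouville number. His proof uses
derivative tests whose order grows with the Diophantine type of $\alpha$, and
it leaves the Liouville numbers open. Other perturbations are mentioned in
\cite{Y}, but not treated. This leads to the following problem.

\begin{problem}\label{prob}
For which real $\alpha$ does $\alpha n+\beta\log n$ have Poissonian pair
correlation? What is the answer for $\alpha n+\beta n^\theta$?
\end{problem}

We settle the first question completely, and the second for
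$-1<\theta<1/5$.

\smallskip
\emph{Notation:} We write $e(x)=e^{2\pi i x}$ and
$\widehat F(t)=\int F(x)e(-tx)\,dx$. The fractional part of $x$ is $\{x\}$,
and $|\cdot|$ is the Euclidean norm. The convergents of an irrational $\alpha$
are $p_j/q_j$, starting with $p_0/q_0=\lfloor\alpha\rfloor$, so that
$p_j/q_j>\alpha$ exactly when $j$ is odd. The derivative along a vector $\bu$
is $\partial_\bu$, and $\nabla^2$ is the Hessian matrix. Constants implied by
$\ll$, $\asymp$, and $O$ may depend on $\alpha,\beta,\theta,s$ and on fixed
weight functions, but never on $N$.

\subsection{Main Results}
Pair correlation is unchanged when $x_n$ is replaced by $-x_n$. We may
therefore assume that $\beta>0$.

\begin{theorem}[Logarithmic Perturbations]\label{thm log}
Let $\alpha\in\R$ and $\beta>0$. The sequence $\alpha n+\beta\log n$ has
Poissonian pair correlation if and only if $\alpha$ is irrational and
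\begin{equation}\label{eq log cond}
\lim_{q\to\infty}\frac1q\log\frac1{\{-q\alpha\}}=0.
\end{equation}
For irrational $\alpha$, condition \eqref{eq log cond} holds if and only if
$\log q_{j+1}=o(q_j)$ as $j\to\infty$ through odd integers.
\end{theorem}

Thus only exponentially good approximations matter, and only those from one
side. Yesha's hypothesis is that $\log q_{j+1}\ll\log q_j$ for all large $j$.

A perturbation which tends to zero can have the same effect, provided that it
decays more slowly than the mean spacing.

\begin{theorem}[Decaying Perturbations]\label{thm decay}
Let $\alpha\in\R$, $\beta>0$, and $0<\sigma<1$. The sequence
$\alpha n+\beta n^{-\sigma}$ has Poissonian pair correlation if and only if
\begin{equation}\label{eq decay cond}
\lim_{q\to\infty}q\|q\alpha\|^\sigma=\infty
\qquad\text{and}\qquad
\lim_{q\to\infty}\frac{q\{q\alpha\}^\sigma}{(\log q)^{1+\sigma}}=\infty.
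\end{equation}
\end{theorem}

For small positive powers, the Diophantine condition disappears.

\begin{theorem}[Growing Perturbations]\label{thm grow}
Let $\beta>0$ and $0<\theta<1/5$. Then $\alpha n+\beta n^\theta$ has
Poissonian pair correlation for every $\alpha\in\R$.
\end{theorem}

For $\alpha=0$ the ranges in \cite{LST,RSh} are larger; the point of
Theorem \ref{thm grow} is that $\alpha$ is arbitrary. The exponent $1/5$ is a
limit of our method, and we leave Problem \ref{prob} open beyond it. We prove
nothing about higher correlations or the gap distribution.

The three theorems are cases of one statement. Put $f(x)=x^\theta/\theta$ if
$\theta\ne0$ and $f(x)=\log x$ if $\theta=0$, so that $f'(x)=x^{\theta-1}$.
Define
\begin{equation}\label{def lattice}
M:=\beta N^\theta,\qquad R:=MN,\qquad
\Gamma_N:=\big\{\big(Mq,\,N(p-q\alpha)\big):p,q\in\Z\big\}.
\end{equation}
Then $\Gamma_N$ is a lattice of covolume $R$. For $C>1$, consider the cone
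\[
\cK_C:=\{(\xi,\zeta)\in\R^2:\ \xi\ne0,\ 1/C\le\zeta/\xi\le C\}.
\]

\begin{theorem}[Lattice Criterion]\label{thm crit}
Let $\alpha\in\R$, $\beta>0$, and $-1<\theta<1/5$. The sequence
$x_n=\alpha n+\beta f(n)$ has Poissonian pair correlation if and only if, as
$N\to\infty$,
\begin{equation}\tag{A}\label{A}
\min\{|\gamma|:\gamma\in\Gamma_N\setminus\{0\}\}\to\infty
\end{equation}
and
\begin{equation}\tag{B}\label{B}
\frac{\min\{|\gamma|:\gamma\in\Gamma_N\cap\cK_C\}}{\log N}\to\infty
\qquad\text{for every }C>1.
\end{equation}
\end{theorem}

\subsection{Applications to exceptional sets}
Our first application describes the exceptional set in the question from
\cite{AEM}.

\begin{corollary}\label{cor AEM}
Let $\alpha>0$. The sequence $\alpha(n+\log n)$ fails to have Poissonian pair
correlation if and only if $\alpha$ is rational or
\[
\limsup_{j\to\infty,\ j\text{ odd}}\frac{\log q_{j+1}}{q_j}>0.
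\]
The set of these $\alpha$ has Hausdorff dimension zero, and it contains a dense
$G_\delta$ subset of $(0,\infty)$.
\end{corollary}

Since the condition is one-sided, the sign of the perturbation matters.

\begin{corollary}\label{cor sign}
There is a Liouville number $\alpha$ such that $\alpha n+\log n$ has
Poissonian pair correlation, while $\alpha n-\log n$ does not.
\end{corollary}

For decaying perturbations, the exceptional set has positive dimension.

\begin{corollary}\label{cor dim}
Let $\beta>0$ and $0<\sigma<1$. The set $\cE_\sigma$ of $\alpha\in\R$ for
which $\alpha n+\beta n^{-\sigma}$ fails to have Poissonian pair correlation
has Hausdorff dimension $2\sigma/(1+\sigma)$. It contains no algebraic
irrational.
\end{corollary}

For example, $n\sqrt2+1/\sqrt n$ has Poissonian pair correlation.

\section{Outline of the Proof and Novelties}

For a non-negative weight $W\in C_c^\infty((0,\infty))$, put
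\begin{equation}\label{def S}
S(k):=\sum_{n\ge1}W(n/N)\,e(kx_n).
\end{equation}
Pair correlation is governed by the mean square of $S(k)$ over $1\le k\ll N$.
As in \cite{LST}, we apply Poisson summation and stationary phase, and we
split the mean square into diagonal and off-diagonal terms. The oscillatory
integrals which arise are indexed by the points $\gamma$ of $\Gamma_N$. They
have size about $|\gamma|^{-1/2}$ inside a cone, and are negligible outside
it.

The diagonal is therefore a sum over $\Gamma_N$ of a function which behaves
like $1/|\gamma|$ on a cone. Under \eqref{A} it is a Riemann sum, apart from
the multiples of a shortest vector $v$. These contribute about
$(\log N)/|v|$ if $v$ points into the cone, and nothing otherwise. This
explains both the logarithm in \eqref{B} and the one-sided nature of our
conditions.

The off-diagonal terms are exponential sums over $\Gamma_N$. They are absent
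when $\theta<0$. For $\theta\ge0$ we need cancellation whatever the shape of
the lattice, and this is the main new part of the proof. We apply van der
Corput's method in two variables (see \cite[Chapter 6]{GK}), using the short
vectors of $\Gamma_N$ as shifts. When $\theta=0$, a single differencing saves
a power of $|v|$, which is enough for every irrational $\alpha$. When
$\theta>0$ we must save a power of $N$. Here we show that the cubic Taylor
term of the phase has three distinct real linear factors. Consequently,
\emph{every} first difference of the phase along a short vector has
non-degenerate Hessian. This suffices when $|v|\ge R^{1/3}$.

When $|v|<R^{1/3}$, we sum along the lattice lines parallel to $v$; these play
the role of the progressions in \cite{Y}. The second derivative along these
lines may vanish. We remove the set on which it is small, and bound the
contribution of that set through its measure, as in the sub-level set
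decomposition of \cite[\S4]{SST}.

\subsubsection*{Structure of the paper}
Section \ref{sec prelim} collects facts about lattices and oscillatory
integrals, together with two Fourier conditions for Poissonian pair
correlation. Section \ref{sec fourier} contains the estimates for the diagonal
and off-diagonal terms. The theorems are proved in Section \ref{sec proofs},
and the corollaries in Section \ref{sec app}.

\section{Preliminaries}\label{sec prelim}

\begin{lemma}\label{le lattice}
Let $\Gamma\subset\R^2$ be a lattice of covolume $R$, let $v$ be a shortest
non-zero vector, and put $\lambda=|v|$. Let $Y>0$.
\begin{enumerate}
\item We have $\lambda\le2\sqrt R$. The lattice lies on lines parallel to $v$
with spacing $R/\lambda$, and it has a fundamental domain of diameter
$O(R/\lambda)$.
\item The number of $\gamma\in\Gamma\setminus\Z v$ with $|\gamma|\le Y$ is
$O(Y^2/R)$.
\item The number of $\gamma\in\Gamma$ with $|\gamma|\le Y$ is
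$\asymp1+Y/\lambda+Y^2/R$.
\item The dual lattice is obtained by rotating $R^{-1}\Gamma$ through a right
angle.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound for $\lambda$ is Minkowski's theorem. Choose a basis $v,v'$ with
$|\langle v,v'\rangle|\le\lambda^2/2$. The component of $v'$ orthogonal to $v$
has length $R/\lambda\gg\lambda$, which gives (1). The count in (2) vanishes if
$Y<R/\lambda$. Otherwise there are $O(Y\lambda/R)$ relevant lines, each with
$O(Y/\lambda)$ points. This also gives the upper bound in (3). For the lower
bound, count the multiples of $v$, and note that by averaging some disc of
diameter $Y$ contains $\gg Y^2/R$ lattice points; subtract one of these from
all of them. Part (4) is the formula for the inverse of a $2\times2$ matrix.
\end{proof}

\begin{lemma}[Lattice sums]\label{le poisson}
Let $\cB\subset\R^2$ be a fixed compact rectangle. Let $\psi$ be smooth and
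supported in $\cB$, and let $\varphi$ be real and smooth on a fixed
neighbourhood of $\cB$. Suppose that their derivatives of each order are
$O(1)$. Suppose further that one of the following holds on $\cB$:
\begin{enumerate}
\item $|\det\nabla^2\varphi|\gg1$, in which case we put $\kappa=1$;
\item the matrix $\nabla^2\varphi$ has norm $\gg1$, in which case we put
$\kappa=1/2$.
\end{enumerate}
Then, with $\Gamma$ as in Lemma \ref{le lattice}, $X>0$, and $T\gg1$,
\[
\sum_{\gamma\in\Gamma}\psi(\gamma/X)\,e\big(T\varphi(\gamma/X)\big)
\ll\frac{X^2}{R}\,T^{-\kappa}
\Big(1+\frac{TR}{X\lambda}+\frac{T^2R}{X^2}\Big).
\]
\end{lemma}

\begin{proof}
For $y\in\R^2$ we have
\[
\int\psi(z)\,e\big(T\varphi(z)-\langle y,z\rangle\big)\,dz
\ll T^{-\kappa}(1+|y|/T)^{-3}.
\]
Indeed, if $|y|/T$ exceeds a large constant, then integration by parts gives
$O(|y|^{-4})$. Otherwise this is the stationary phase bound in case (1), and
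van der Corput's lemma in case (2); see \cite[Chapter VIII, \S\S2--3]{St}. By
Poisson summation and Lemma \ref{le lattice}(4), the sum is
\[
\ll\frac{X^2}{R}\,T^{-\kappa}\sum_{\gamma\in\Gamma}(1+|\gamma|/Y)^{-3},
\qquad Y=TR/X.
\]
Now apply Lemma \ref{le lattice}(3) on dyadic annuli.
\end{proof}

We shall also use the second derivative test \cite[Theorem 2.2]{GK}, combined
with partial summation.

\begin{lemma}\label{le vdc}
Let $L\ge1$, and let $\mathcal I$ be an interval of length $O(L)$. Suppose
that $\phi$ is real with $|\phi''|\asymp\Lambda>0$ on $\mathcal I$, and that
$a$ has supremum and total variation $O(1)$. Then
\[
\sum_{i\in\mathcal I\cap\Z}a(i)e(\phi(i))\ll L\Lambda^{1/2}+\Lambda^{-1/2}.
\]
\end{lemma}

The next two lemmas hold for any real sequence $(x_n)$, with $S(k)$ defined by
\eqref{def S}. The first is a variant of the fact that Poissonian pair
correlation implies equidistribution \cite{ALP,GL}; for the Fourier argument,
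compare \cite{Ste}.

\begin{lemma}[A necessary condition]\label{le nec}
Suppose that $(x_n)$ has Poissonian pair correlation, and let $K_N=o(N)$. Then
$\sum_{1\le k\le K_N}|S(k)|^2=o(N^2)$ for every weight $W$.
\end{lemma}

\begin{proof}
Put $\Sigma_N(k)=\sum_{n\le N}e(kx_n)$ and $F(x)=\max(1-|x|/s,0)$, so that
$\widehat F(t)=s(\sin(\pi st)/(\pi st))^2\ge0$. By Poisson summation,
\[
\frac1{N^2}\sum_{k\in\Z}\widehat F(k/N)|\Sigma_N(k)|^2
=\frac1N\sum_{m,n\le N}\sum_{j\in\Z}F\big(N(x_m-x_n+j)\big).
\]
By hypothesis the right hand side tends to $1+s$. The term $k=0$ equals $s$,
and $\widehat F(t)\gg s$ for $|t|\le1/(2s)$. Hence, for $N$ large in terms of
$s$,
\[
\sum_{1\le k\le N/(2s)}|\Sigma_N(k)|^2\ll N^2/s
\]
with an absolute constant. Since
$S(k)=-\int W'(x)\Sigma_{\lfloor xN\rfloor}(k)\,dx$, Minkowski's inequality
shows that $\limsup N^{-2}\sum_{1\le k\le K_N}|S(k)|^2\le C_W/s$, where $C_W$
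depends only on $W$. Let $s\to\infty$.
\end{proof}

\begin{lemma}[A sufficient condition]\label{le suff}
Suppose that, for all non-negative $W\in C_c^\infty((0,\infty))$ and
$g\in C_c^\infty(\R)$,
\begin{equation}\label{eq goal}
\lim_{N\to\infty}\frac1{N^2}\sum_{k\ge1}g(k/N)|S(k)|^2
=\int_0^\infty g(t)\,dt\int_0^\infty W(x)^2\,dx.
\end{equation}
Then $(x_n)$ has Poissonian pair correlation.
\end{lemma}

\begin{proof}
By linearity and uniform approximation, \eqref{eq goal} extends to all
continuous $g$ of compact support. Given $B>0$, there are even continuous
functions $F^-\le1_{[-s,s]}\le F^+$ such that $F^\pm(x)\ll_B(1+x^2)^{-1}$,
$\int F^\pm=2s\pm1/B$, and $\widehat{F^\pm}$ is supported in $[-B,B]$. These
are Selberg's functions; see \cite{V}. For $F=F^\pm$, Poisson summation gives
\[
\frac1N\sum_{m,n}W\Big(\frac mN\Big)W\Big(\frac nN\Big)
\sum_{j\in\Z}F\big(N(x_m-x_n+j)\big)
=\frac1{N^2}\sum_{k\in\Z}\widehat F\Big(\frac kN\Big)|S(k)|^2.
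\]
The right hand side tends to $\widehat F(0)(\int W)^2+F(0)\int W^2$. The terms
with $m=n$ on the left tend to $F(0)\int W^2$. Letting $B\to\infty$, we find
that
\begin{equation}\label{eq weighted}
\frac1N\sum_{\substack{m\ne n\\ \|x_m-x_n\|\le s/N}}
W\Big(\frac mN\Big)W\Big(\frac nN\Big)\longrightarrow2s\Big(\int W\Big)^2.
\end{equation}
Taking $W\le1_{(0,1]}$ yields $\liminf\cP_N(s)\ge2s$. Taking
$W\ge1_{[\epsilon,1]}$ shows that the pairs with $m,n\ge\epsilon N$ contribute
at most $2s+o(1)$ to $\cP_N(s)$.

For the other pairs we follow \cite{Y}. Put $\delta=s/N$, and for a finite set
$\mathcal A$ of indices let
$\nu_{\mathcal A}(t)=\#\{n\in\mathcal A:\|x_n-t\|\le\delta\}$, a function on
$\R/\Z$. Let $\mathcal A_i=\Z\cap(2^{i-1},2^i]$ with $1\le2^i\le2N$. Apply
\eqref{eq weighted} with $2^i$ and $4s$ in place of $N$ and $s$. It shows that
$O(2^i)$ pairs from $\mathcal A_i$ satisfy $\|x_m-x_n\|\le2\delta$. Hence
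$\|\nu_{\mathcal A_i}\|_{L^2}\ll(\delta2^i)^{1/2}$, and therefore
$\|\nu_{[1,Y]}\|_{L^2}\ll(\delta Y)^{1/2}$ for $1\le Y\le N$. By the
Cauchy--Schwarz inequality, the number of pairs $m\le\epsilon N$, $n\le N$
with $\|x_m-x_n\|\le\delta$ is at most
\[
\frac1\delta\int_0^1\nu_{[1,\epsilon N]}(t)\,\nu_{[1,N]}(t)\,dt
\ll\epsilon^{1/2}N.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Lattice Decomposition and Fourier Analysis}\label{sec fourier}

Throughout this section $x_n=\alpha n+\beta f(n)$ is as in Theorem
\ref{thm crit}, the weights $W,g\ge0$ are fixed, and we assume \eqref{A}. Let
$v$ be a shortest non-zero vector of $\Gamma=\Gamma_N$, and put
\[
\lambda:=|v|,\qquad\Theta:=\frac1{1-\theta}.
\]
We write $\gamma=(\xi,\zeta)$. A non-zero point of $\Gamma$ has $|\xi|\ge M$
or $|\zeta|\ge N$. Thus, as $N\to\infty$,
\begin{equation}\label{eq lambda}
R\to\infty,\qquad\lambda\to\infty,\qquad M\le\lambda\le2\sqrt R.
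\end{equation}

\subsection{Fourier Expansion}
Fix $C>2$ such that $f'$ maps the support of $W$ into $[2/C,C/2]$. For
$\rho>0$, the solution of $f'(x)=\rho$ is $x=\rho^{-\Theta}$. Define
\[
U(\rho):=W(\rho^{-\Theta})\,|f''(\rho^{-\Theta})|^{-1/2}\quad(\rho>0),
\qquad U(\rho):=0\quad(\rho\le0).
\]
Then $U$ is smooth and supported in $[2/C,C/2]$, and the substitution
$\rho=f'(x)$ gives
\begin{equation}\label{eq U}
\int U(\rho)^2\,d\rho=\int W(x)^2\,dx.
\end{equation}
For $\xi,\zeta>0$, the critical value of $x\mapsto\xi f(x)-\zeta x$ is
\begin{equation}\label{def Phi}
\Phi(\xi,\zeta):=
\begin{cases}
\xi^\Theta\zeta^{1-\Theta}/(\Theta-1)&\text{if }\theta\ne0,\\
\xi\log(\xi/\zeta)-\xi&\text{if }\theta=0.
\end{cases}
\end{equation}
In both cases $\partial_\zeta\Phi=-(\xi/\zeta)^\Theta$. For $k\ge1$, put
\[
S_0(k):=\sum_{\gamma\in\Gamma,\ \xi=Mk}
\xi^{-1/2}\,U(\zeta/\xi)\,e(\Phi(\gamma)),
\]
where terms with $U(\zeta/\xi)=0$ are omitted.

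\begin{lemma}\label{le expansion}
For any fixed $B>0$,
\[
\sum_{1\le k\le BN}\Big(\frac{|S(k)|}N-|S_0(k)|\Big)^2
\ll_B\lambda^{-3}+N^{-2}=o(1).
\]
\end{lemma}

\begin{proof}
The function $\beta f(Nx)-Mf(x)$ is constant in $x$. Hence Poisson summation
gives
\[
\frac{|S(k)|}N=\Big|\sum_{\gamma\in\Gamma,\ \xi=Mk}I(\gamma)\Big|,
\qquad I(\xi,\zeta):=\int W(x)\,e\big(\xi f(x)-\zeta x\big)\,dx.
\]
For $\xi>0$ and $|\gamma|\ge1$ we have
\[
I(\gamma)=e(-1/8)\,\xi^{-1/2}U(\zeta/\xi)\,e(\Phi(\gamma))
+O(|\gamma|^{-3/2}).
\]
On $\cK_C$ this is the stationary phase formula, which is uniform in the
parameter $\zeta/\xi\in[1/C,C]$; see \cite[Theorem 7.7.6]{H}. Outside $\cK_C$
the main term is zero, and $|\xi f'(x)-\zeta|\gg|\gamma|$ on the support of
$W$, so the estimate follows by integration by parts.

For given $k$, the values of $\zeta$ form a progression with difference $N$.
At most one of them has $|\zeta|<N/2$, and the others contribute
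$O(N^{-3/2})$ to the error. The sum in the lemma is therefore
$\ll_B\sum_{\gamma\in\Gamma\setminus\{0\}}|\gamma|^{-3}+N^{-2}$. As $\Gamma$
is $\lambda$-separated, the last sum is $O(\lambda^{-3})$.
\end{proof}

If $\xi=Mk$, then $k/N=\xi/R$. Opening the square, we obtain
\begin{equation}\label{eq decomp}
\sum_{k\ge1}g(k/N)|S_0(k)|^2=D+2\operatorname{Re}E,
\end{equation}
where
\begin{align*}
D&:=\sum_{\gamma\in\Gamma,\ \xi>0}\frac{g(\xi/R)}{\xi}\,
U\Big(\frac\zeta\xi\Big)^2,\\
E&:=\sum_{\ell\ge1}\ \sum_{\gamma\in\Gamma,\ \xi>0}\frac{g(\xi/R)}{\xi}\,
U\Big(\frac\zeta\xi\Big)U\Big(\frac{\zeta+\ell N}\xi\Big)
e\big(\Phi(\xi,\zeta)-\Phi(\xi,\zeta+\ell N)\big).
\end{align*}
The diagonal term $D$ supplies the main term.

\begin{lemma}\label{le diag}
If \eqref{B} also holds, then $D\to\int_0^\infty g\cdot\int W^2$.
\end{lemma}

\begin{proof}
Put $h(z)=z_1^{-1}g(z_1)U(z_2/z_1)^2$ for $z_1>0$, and $h(z)=0$ otherwise.
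Then $D=R^{-1}\sum_{\gamma}h(\gamma/R)$. The function $h$ is continuous away
from the origin, vanishes outside a bounded part of $\cK_C$, and is
$O(1/|z|)$. By \eqref{eq U}, its integral is $\int_0^\infty g\cdot\int W^2$.

Fix $0<\epsilon<1$. The lattice $R^{-1}\Gamma$ has covolume $1/R$ and a
fundamental domain of diameter $O(1/\lambda)=o(1)$. Hence the terms with
$|\gamma|>\epsilon R$ form a Riemann sum converging to
$\int_{|z|>\epsilon}h$. The remaining terms are
\[
\ll\sum_{\gamma\in\Gamma\cap\cK_C,\ |\gamma|\le\epsilon R}\frac1{|\gamma|}.
\]
By Lemma \ref{le lattice}(2) and a dyadic decomposition, the points outside
$\Z v$ contribute $O(\epsilon)$. The multiples of $v$ contribute nothing unless
$v\in\cK_C$. In that case they contribute $O(\lambda^{-1}\log N)$, which is
$o(1)$ by \eqref{B}. Let $\epsilon\to0$.
\end{proof}

\subsection{Curvature of the Off-Diagonal Phase}
A non-zero term of $E$ has $\ell N\le C\xi\ll R$. If $\theta<0$, then
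$R=o(N)$, and so
\begin{equation}\label{eq E zero}
E=0\qquad\text{for $\theta<0$ and all large $N$.}
\end{equation}
For the rest of the section, let $\theta\ge0$. Choose a smooth function $\chi$
supported in $[1/2,2]$ such that $\sum_X\chi(\xi/X)=1$ for $\xi>0$, where $X$
runs over the integer powers of $2$. Given $X$ and $\ell$, put $\tau=\ell N/X$
and
\begin{align*}
\psi(z)&:=\chi(z_1)\,z_1^{-1}g(Xz_1/R)\,U(z_2/z_1)\,U((z_2+\tau)/z_1),\\
\Psi_\tau(z)&:=z_1^\Theta\,G_\tau(z_2),\qquad
G_\tau(y):=\int_0^1(y+\tau t)^{-\Theta}\,dt.
\end{align*}
Since $\partial_\zeta\Phi=-(\xi/\zeta)^\Theta$, we have
\begin{equation}\label{eq E dyadic}
E=\sum_X\sum_{\ell\ge1}\frac{E_{X,\ell}}X,\qquad
E_{X,\ell}:=\sum_{\gamma\in\Gamma}\psi(\gamma/X)\,
e\big(\ell N\,\Psi_\tau(\gamma/X)\big).
\end{equation}
Only pairs with $\tau\le2C$ and $X\ll R$ occur, so that
\begin{equation}\label{eq ranges}
N\le\ell N\ll X\ll R.
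\end{equation}
The amplitude $\psi$ is supported in the fixed rectangle
$\cB:=[1/2,2]\times[1/(2C),2C]$, and its derivatives of each order are $O(1)$.
We abbreviate
\[
Z:=X^2/R.
\]
By \eqref{eq lambda} and \eqref{eq ranges} we have $X\lambda\gg R$ and
$Z\gg1$. Hence Lemma \ref{le lattice}(3) shows that there are $O(Z)$ points
$\gamma\in\Gamma$ with $|\gamma|\ll X$.

\begin{lemma}[Curvature]\label{le curv}
The following bounds hold uniformly for $z\in\cB$, $0\le\tau\le2C$, and unit
vectors $\bu$.
\begin{enumerate}
\item If $\theta>0$, then $|\det\nabla^2\partial_\bu\Psi_\tau(z)|\gg1$.
\item If $\theta=0$, then $\nabla^2\partial_\bu\Psi_\tau(z)$ has norm $\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to prove non-vanishing at each point. Write
$G=G_\tau$. If $\theta=0$, then
$\partial_\bu\Psi_\tau=u_1G(z_2)+u_2z_1G'(z_2)$. Two entries of its Hessian
are $u_2G''$ and $u_1G''+u_2z_1G'''$. They cannot both vanish, since $G''>0$.
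This proves (2).

Now let $\theta>0$, so that $1<\Theta<2$. We claim that the binary cubic form
$\mathcal C(\bu):=\partial_\bu^3\Psi_\tau(z)$, $\bu\in\R^2$, has three
distinct real zeros on the projective line. For real $w$, direct
differentiation gives
\[
\frac{d^2}{dt^2}\Big[(1+t)^\Theta(1+wt)^{1-\Theta}\Big]
=\Theta(\Theta-1)(1-w)^2(1+t)^{\Theta-2}(1+wt)^{-1-\Theta}.
\]
Differentiate once more at $t=0$, and take $w=b/y$. For the direction
$\bu=(z_1,b)$ this yields
$\partial_\bu^3\Phi(z_1,y)=-\Theta z_1^\Theta P(y,b)$, where
\[
P(y,b):=y^{-2-\Theta}(y-b)^2\big((2-\Theta)y+(1+\Theta)b\big).
\]
As $\Psi_\tau(z)=-\int_0^1(\partial_\zeta\Phi)(z_1,z_2+\tau t)\,dt$, it
follows that
\[
\mathcal C(z_1,b)=\Theta z_1^\Theta Q(b),\qquad
Q(b):=\int_0^1(\partial_yP)(z_2+\tau t,b)\,dt.
\]
As a cubic in $b$, the polynomial $P$ has constant term
$(2-\Theta)y^{1-\Theta}$ and leading coefficient $(1+\Theta)y^{-2-\Theta}$.
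Both have negative derivative in $y$. Hence $Q(0)<0$, and $Q$ has negative
leading coefficient. If $\tau>0$, then
$Q(z_2)=P(z_2+\tau,z_2)/\tau>0$. If $\tau=0$, then $Q(z_2)=0$ and
$Q'(z_2)=-6z_2^{-1-\Theta}<0$. In either case $Q(b_0)>0$ for some $b_0>0$. The
signs of $Q$ at $-\infty,0,b_0,+\infty$ are thus $+,-,+,-$, which proves the
claim.

After a real linear change of variables, $\mathcal C$ is therefore a non-zero
multiple of $u_1u_2(u_1+u_2)$. The Hessian determinant of this form is
$-4(u_1^2+u_1u_2+u_2^2)$, which vanishes only at the origin. Finally, the
Hessian matrix of $\mathcal C$ at $\bu$ equals
$6\nabla^2\partial_\bu\Psi_\tau(z)$. This proves (1).
\end{proof}

\subsection{Differencing along Short Vectors}
Our first bound for $E$ is effective when $\lambda$ is large.

\begin{lemma}\label{le diff}
If $\theta=0$, then $E\ll\lambda^{-1/12}$. If $\theta>0$, then
\[
E\ll M\big(R^{-1/6}+\lambda^{-1/2}\big).
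\]
\end{lemma}

\begin{proof}
Fix $X$ and $\ell$ as in \eqref{eq ranges}, and let $a(\gamma)$ be the summand
of $E_{X,\ell}$. Let $0<Y\ll X^{2/3}$, and put
$\cH=\{\eta\in\Gamma:|\eta|\le Y\}$. Then
\[
\#\cH\cdot E_{X,\ell}=\sum_{\gamma\in\Gamma}\sum_{\eta\in\cH}a(\gamma+\eta),
\]
and only $O(Z)$ values of $\gamma$ contribute. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq vdc}
|E_{X,\ell}|^2\ll\frac{Z^2}{\#\cH}
+Z\max_{\eta\in\Gamma,\ 0<|\eta|\le2Y}|\Delta(\eta)|,\qquad
\Delta(\eta):=\sum_{\gamma\in\Gamma}a(\gamma+\eta)\overline{a(\gamma)}.
\end{equation}
The sum $\Delta(\eta)$ has the form considered in Lemma \ref{le poisson}, with
amplitude $\psi(z+\eta/X)\psi(z)$ and
\[
T=\frac{\ell N|\eta|}X,\qquad
\varphi(z)=\int_0^1\partial_\bu\Psi_\tau(z+t\eta/X)\,dt,\qquad
\bu=\frac{\eta}{|\eta|}.
\]
By \eqref{eq lambda} and \eqref{eq ranges},
\begin{equation}\label{eq T}
1\ll\ell N\lambda/X\le T\ll Y.
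\end{equation}
Moreover $|\eta|/X\ll N^{-1/3}$. So, for large $N$, the bounds of Lemma
\ref{le curv} hold with $\varphi$ in place of $\partial_\bu\Psi_\tau$.

Suppose that $\theta=0$. Then $X\asymp R\asymp N$ and $\ell\asymp1$, so only
$O(1)$ pairs $(X,\ell)$ occur. Take $Y=H\lambda$ with $H=\lambda^{1/6}$. This
is admissible, as $Y\ll N^{7/12}$. We have $\#\cH\gg H$ and
$\lambda\ll T\ll H\lambda$. Since $\lambda^2\ll N$, Lemma \ref{le poisson} with
$\kappa=1/2$ gives $\Delta(\eta)\ll NH^2\lambda^{-1/2}$. Now \eqref{eq vdc}
shows that $|E_{X,\ell}|^2\ll N^2\lambda^{-1/6}$, and the first assertion
follows.

Suppose that $\theta>0$. Take $Y=X^{2/3}$, so that $\#\cH\gg X^{4/3}/R$ by
Lemma \ref{le lattice}(3). Lemma \ref{le poisson} with $\kappa=1$, together
with \eqref{eq T}, gives
\[
\Delta(\eta)\ll Z\Big(\frac X{\ell N\lambda}+\frac R{X\lambda}
+\frac R{X^{4/3}}\Big).
\]
Inserting this in \eqref{eq vdc}, we obtain
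\[
\frac{|E_{X,\ell}|}X\ll\frac XR\bigg(\Big(\frac X{\ell N\lambda}\Big)^{1/2}
+\Big(\frac R{X\lambda}\Big)^{1/2}+\frac{R^{1/2}}{X^{2/3}}\bigg).
\]
We sum over $\ell\ll X/N$ and use $X\ll R$, which yields
\[
\sum_\ell\frac{|E_{X,\ell}|}X\ll\frac{X^2}{NR}
\bigg(\Big(\frac R{X\lambda}\Big)^{1/2}+\frac{R^{1/2}}{X^{2/3}}\bigg).
\]
Both terms are positive powers of $X$. The dyadic sum over $X\ll R$ is
therefore $\ll(R/N)(\lambda^{-1/2}+R^{-1/6})$, as required.
\end{proof}

\subsection{Removing a Sub-level Set}
Our second bound for $E$ is effective when $\lambda$ is small.

\begin{lemma}\label{le sublevel}
If $\theta>0$, then
\[
E\ll M\big(\lambda R^{-1/2}+N^{-1/4}\big)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $X$ and $\ell$ as in \eqref{eq ranges}. Put $\bu=v/\lambda$ and
$L=X/\lambda$. Note that $L\gg N/\sqrt R\to\infty$. Define the sub-level set
\[
\fS:=\{z\in\cB:\ |\partial_\bu^2\Psi_\tau(z)|\le N^{-1/2}\}.
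\]
With $G=G_\tau$, we have
\begin{equation}\label{eq second}
\partial_\bu^2\Psi_\tau(z)=z_1^{\Theta-2}\Big(\Theta(\Theta-1)u_1^2G(z_2)
+2\Theta u_1u_2G'(z_2)z_1+u_2^2G''(z_2)z_1^2\Big).
\end{equation}
Since $G,G''\asymp1$, the bracket is a polynomial in $z_1$ of degree at most
two with a coefficient of size $\gg1$. Thus each horizontal section of $\fS$
has measure $O(N^{-1/4})$, and $\fS$ has area $O(N^{-1/4})$.

The function $(z,\bu,\tau)\mapsto\partial_\bu^2\Psi_\tau(z)$ is real analytic
near the compact set $\cB\times S^1\times[0,2C]$. We use the uniform
finiteness theorem: in a globally subanalytic family of sets, the number of
connected components is bounded \cite{vdD}. It shows that $\fS$, and each of
the sets
\[
\fS_\mu:=\{z\in\cB:\ \mu<|\partial_\bu^2\Psi_\tau(z)|\le2\mu\},\qquad\mu>0,
\]
meets every line in $O(1)$ intervals or points.

We first count the lattice points in $X\fS$, by Davenport's argument
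\cite{D}. Use the coordinates $\gamma=iv+jv'$, with $v'$ as in the proof of
Lemma \ref{le lattice}. In these coordinates $X\fS$ has area $O(ZN^{-1/4})$
and lies in a square of side $O(L)$. Replace the sum over $i$ by an integral,
and then do the same for $j$. By the previous paragraph, each step costs
$O(L)$. Hence
\begin{equation}\label{eq bad}
\#(\Gamma\cap X\fS)\ll ZN^{-1/4}+L.
\end{equation}

The remaining points lie on $O(1+X\lambda/R)=O(Z/L)$ lines parallel to $v$.
Cover $\cB\setminus\fS$ by the sets $\fS_\mu$ with $\mu=2^rN^{-1/2}\ll1$,
$r\ge0$. On the part of a line inside $X\fS_\mu$, the phase of $E_{X,\ell}$
has second derivative of size $\asymp\mu\ell N/L^2$ with respect to $i$. By
Lemma \ref{le vdc}, this part contributes
\[
\ll(\mu\ell N)^{1/2}+L(\mu\ell N)^{-1/2}.
\]
Summing over $\mu$, we see that each line contributes
$O(X^{1/2}+LN^{-1/4})$. Together with \eqref{eq bad}, this gives
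\[
\frac{|E_{X,\ell}|}X\ll\frac XR\big(\lambda X^{-1/2}+N^{-1/4}\big)
+\frac1\lambda.
\]
We sum over $\ell\ll X/N$ and over dyadic $X\ll R$, and obtain
\[
E\ll M\big(\lambda R^{-1/2}+N^{-1/4}\big)+\frac M\lambda.
\]

The term $M/\lambda$ comes only from \eqref{eq bad}. If $\alpha$ is
irrational, then it is $o(1)$, because the points of $M^{-1}\Gamma$ are
$(q,\beta^{-1}N^{1-\theta}(p-q\alpha))$. If $\alpha$ is rational, then every
point of $\Gamma$ with $\zeta\ne0$ has $|\zeta|\gg N$, whereas
$\lambda=o(N)$. Hence $\bu=(\pm1,0)$ for large $N$. By \eqref{eq second} the
set $\fS$ is then empty, and the term $M/\lambda$ can be omitted.
\end{proof}

\section{Proof of Theorems \ref{thm log}--\ref{thm crit}}\label{sec proofs}

\subsection{The lattice criterion}

\begin{proof}[Proof of Theorem \ref{thm crit}]
Assume \eqref{A} and \eqref{B}. We claim that $E\to0$. For $\theta<0$ this is
\eqref{eq E zero}, and for $\theta=0$ it follows from Lemma \ref{le diff}. For
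$\theta>0$ we use Lemma \ref{le diff} if $\lambda\ge R^{1/3}$, and Lemma
\ref{le sublevel} otherwise. In both cases
\[
E\ll MR^{-1/6}+MN^{-1/4}+o(1)\ll N^{(5\theta-1)/6}+N^{\theta-1/4}+o(1),
\]
which tends to zero as $\theta<1/5$. Now \eqref{eq decomp}, Lemma
\ref{le diag}, Lemma \ref{le expansion}, and the triangle inequality in
$\ell^2$ give \eqref{eq goal}. By Lemma \ref{le suff}, the sequence has
Poissonian pair correlation.

Conversely, assume Poissonian pair correlation. Suppose that \eqref{A} fails.
Along a subsequence of $N$ there are then non-zero points
\[
\gamma_N=(\xi_N,\zeta_N)=\big(Mq,N(p-q\alpha)\big)
\]
converging to some $(\xi,\zeta)\in\R^2$. For large $N$ we have $q\ne0$, and we
may take $q\ge1$. Moreover $q\ll1/M=o(N)$. Modulo one, and up to a constant
independent of $n$, the number $qx_n$ equals $\xi_Nf(n/N)-\zeta_Nn/N$.
Therefore
\[
\frac{|S(q)|}N\longrightarrow
\Big|\int W(x)\,e\big(\xi f(x)-\zeta x\big)\,dx\Big|.
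\]
The limit is positive if $W\ne0$ has small enough support near $1$. This
contradicts Lemma \ref{le nec}, so \eqref{A} holds.

Suppose that \eqref{B} fails. Then there are $C_0>1$ and, along a subsequence,
points $\gamma_N\in\Gamma_N\cap\cK_{C_0}$ with $0<\xi_N=Mq\ll\log N$. Choose
$W$ equal to $1$ on $[C_0^{-\Theta},C_0^\Theta]$, so that
$U(\zeta_N/\xi_N)\gg1$. Put $J=\min(N,R)^{1/2}$. Then
\[
J\xi_N=o(N),\qquad Jq\ll NR^{-1/2}\log N=o(N),\qquad\log J\asymp\log N.
\]
For $1\le j\le J$, the first relation shows that $j\gamma_N$ is the only point
which contributes to $S_0(jq)$. Consequently
\[
\sum_{1\le k\le Jq}|S_0(k)|^2\ge\sum_{1\le j\le J}
\frac{U(\zeta_N/\xi_N)^2}{j\xi_N}\gg\frac{\log J}{\log N}\gg1.
\]
By Lemma \ref{le expansion}, it follows that
$\sum_{1\le k\le Jq}|S(k)|^2\gg N^2$. This again contradicts Lemma
\ref{le nec}.
\end{proof}

\subsection{The Diophantine conditions}
It remains to express \eqref{A} and \eqref{B} in terms of $\alpha$. If
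$\theta\le0$ and $\alpha=p/q$ is rational, then the bounded vectors $(Mq,0)$
violate \eqref{A}. The first condition in \eqref{eq decay cond} fails as well.
In the next two proofs we may therefore take $\alpha$ to be irrational. We
write
\[
d(q):=\{-q\alpha\}=\lceil q\alpha\rceil-q\alpha.
\]

\begin{proof}[Proof of Theorem \ref{thm log}]
Here $M=\beta$. A non-zero point of $\Gamma_N$ with bounded $q$ has
$|\zeta|\gg N$, so \eqref{A} holds. Condition \eqref{B} fails exactly when, for
infinitely many $N$, there are integers $p$ and $q\ge1$ with
\begin{equation}\label{eq B log}
q\ll\log N,\qquad 0<p-q\alpha\asymp q/N.
\end{equation}
In that case $d(q)=p-q\alpha\to0$, so $q\to\infty$, and
$\log(1/d(q))\sim\log N\gg q$. Thus \eqref{eq log cond} fails. Conversely, if
$\log(1/d(q))\gg q$ for infinitely many $q$, then \eqref{eq B log} holds with
$p=\lceil q\alpha\rceil$ and $N=\lceil q/d(q)\rceil$. Theorem \ref{thm crit}
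now gives the first assertion.

For odd $j$ we have $d(q_j)<1/q_{j+1}$, so \eqref{eq log cond} implies the
condition on the convergents. Conversely, suppose that $d(q)\le e^{-cq}$ for
some $c>0$ and infinitely many $q$. By Legendre's theorem, for large such $q$
the fraction $\lceil q\alpha\rceil/q$ equals a convergent $p_j/q_j>\alpha$.
Then $j$ is odd, $q_j\le q$, and
\[
\frac1{2q_{j+1}}<p_j-q_j\alpha\le d(q)\le e^{-cq}.
\]
Hence $j\to\infty$ and $\log(2q_{j+1})\ge cq_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm decay}]
Take $\theta=-\sigma$, so that $f(n)=-n^{-\sigma}/\sigma$. We show that
\eqref{A} and \eqref{B} together are equivalent to
\begin{equation}\label{eq decay d}
q\|q\alpha\|^\sigma\to\infty\qquad\text{and}\qquad
\frac{q\,d(q)^\sigma}{(\log q)^{1+\sigma}}\to\infty.
\end{equation}
The theorem follows on applying this to
$-(\alpha n+\beta n^{-\sigma})=-\alpha n+\sigma\beta f(n)$.

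Condition \eqref{A} fails exactly when, for infinitely many $N$, there is
$q\ge1$ with $q\ll N^\sigma$ and $\|q\alpha\|\ll1/N$. In that case
$q\to\infty$ and $q\|q\alpha\|^\sigma\ll1$. For the converse, take
$N=\lceil q^{1/\sigma}\rceil$. So \eqref{A} is equivalent to the first
condition in \eqref{eq decay d}.

Assume \eqref{A}. Condition \eqref{B} fails exactly when, for infinitely many
$N$, there is $q\ge1$ with
\begin{equation}\label{eq B decay}
N\,d(q)\asymp qN^{-\sigma}\ll\log N.
\end{equation}
In that case \eqref{A} gives $qN^{-\sigma}\to\infty$, so that
$\log q\asymp\log N$ and
\[
q\,d(q)^\sigma=(qN^{-\sigma})(Nd(q))^\sigma\ll(\log q)^{1+\sigma}.
\]
Conversely, suppose that the last bound holds for infinitely many $q$. Take
$N=\lceil(q/d(q))^{1/(1+\sigma)}\rceil\ge q^{1/2}$. Then $Nd(q)$ and
$qN^{-\sigma}$ are both $\asymp(q\,d(q)^\sigma)^{1/(1+\sigma)}\ll\log N$,
which is \eqref{eq B decay}.
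\end{proof}

\begin{proof}[Proof of Theorem \ref{thm grow}]
We have $\beta n^\theta=\theta\beta f(n)$. Every non-zero point of the
corresponding lattice $\Gamma_N$ has length at least
$\min(M,N)\gg N^\theta$. Hence \eqref{A} and \eqref{B} hold for every
$\alpha$, and Theorem \ref{thm crit} applies.
\end{proof}

\section{Applications to Exceptional Sets: Proofs}\label{sec app}

We recall the Jarn\'ik--Besicovitch theorem \cite[Theorem 10.3]{F}. For
$\omega>1$, the set $\mathcal W(\omega)$ of real $\alpha$ such that
$\|q\alpha\|\le q^{-\omega}$ for infinitely many $q$ has Hausdorff dimension
$2/(1+\omega)$.

\begin{proof}[Proof of Corollary \ref{cor AEM}]
The description of the exceptional set is Theorem \ref{thm log} with
$\beta=\alpha$. This set lies in $\mathcal W(\omega)$ for every $\omega$, so
it has dimension zero. It contains every positive element of the dense
$G_\delta$ set
\[
\bigcap_{Q\ge1}\ \bigcup_{q\ge Q}\ \bigcup_{p\in\Z}
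\Big(\frac pq-e^{-q},\,\frac pq\Big),
\]
because an irrational element has $\{-q\alpha\}<qe^{-q}$ for infinitely many
$q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor sign}]
Define $\alpha=[0;a_1,a_2,\dots]$ recursively by $a_{j+1}=2^{q_j}$ for even
$j$, and $a_{j+1}=1$ for odd $j$. For odd $j$ we have $q_{j+1}\le2q_j$, so
$\alpha n+\log n$ has Poissonian pair correlation by Theorem \ref{thm log}.
For even $j$ we have $\{q_j\alpha\}<2^{-q_j}$. Hence $\alpha$ is a Liouville
number, and $-\alpha$ violates \eqref{eq log cond}. Thus $-\alpha n+\log n$
does not have Poissonian pair correlation, and neither does its negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor dim}]
By Theorem \ref{thm decay}, for every $1<\omega<1/\sigma$ we have
\[
\mathcal W(1/\sigma)\subset\cE_\sigma\subset\mathcal W(\omega).
\]
Letting $\omega\to1/\sigma$ gives $\dim\cE_\sigma=2\sigma/(1+\sigma)$. By
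Roth's theorem \cite{R}, the set $\mathcal W(\omega)$ contains no algebraic
irrational.
\end{proof}

\end{document}
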